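\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calH}{{\mathcal H}}
\newcommand{\calG}{{\mathcal G}}

\begin{document}

\title{Symmetry and instability of solutions of a mean field equation on flat tori beyond $8\pi$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper concerns the equation
\[ \Delta u +\rho\Big(\frac{e^u}{\int_{T_\epsilon} e^u} -\frac{1}{|T_\epsilon|}\Big)=0\]
on a rectangular flat torus $T_\epsilon$ of aspect ratio $0<\epsilon\le 1$, with no upper bound on $\rho$. We show that for every $\rho>0$ all stable solutions are one-dimensional. We also find the exact range in which this symmetry is broken at Morse index one. There is a number $\rho_*(\epsilon)\in(8\pi,4\pi^2]$, determined by an ordinary differential equation, such that two-dimensional solutions of Morse index one exist if and only if $8\pi<\rho<\rho_*(\epsilon)$. The same holds for two-dimensional Steiner symmetric solutions. A stable solution exists if and only if $\rho\le\rho_*(\epsilon)$, and it is unique up to translation. As an application we classify the stable steady states of the Keller--Segel model on a rectangle for every mass.
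\end{abstract}

\section{Introduction}

Let $0<\epsilon\le1$, and let $T_\epsilon$ be the flat torus obtained by identifying opposite sides of $[-\frac{1}{2\epsilon},\frac{1}{2\epsilon}]\times[-\frac12,\frac12]$. We are concerned with the equation
\begin{equation}\label{MF}
\Delta u+\rho\Big(\frac{e^u}{\int_{T_\epsilon}e^u}-\frac1{|T_\epsilon|}\Big)=0,\qquad (x,y)\in T_\epsilon,
\end{equation}
where $\rho>0$. Solutions are always taken in the space $\calH$ of $H^1$ functions with zero mean, normed by $\|u\|^2=\int_{T_\epsilon}|\nabla u|^2$. On this space \eqref{MF} is the Euler--Lagrange equation of
\[F_\rho(u)=\frac12\int_{T_\epsilon}|\nabla u|^2-\rho\ln\Big(\frac1{|T_\epsilon|}\int_{T_\epsilon}e^u\Big).\]
The \emph{Morse index} of a solution $u$ is the number of negative eigenvalues of $F_\rho''(u)$, and $u$ is \emph{stable} if its index is zero. A solution is \emph{one-dimensional} if it depends on at most one of the variables $x,y$, and \emph{two-dimensional} otherwise.

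Equation \eqref{MF} describes the equilibria of Onsager's vortex gas \cite{CLMP}, limits of Chern--Simons condensates \cite{Ta}, and the steady states of the Keller--Segel model in the form given in \cite{JL}. By the Moser--Trudinger inequality, $F_\rho$ is coercive for $\rho<8\pi$. It is unbounded below for $\rho>8\pi$.

The range $\rho\le8\pi$ is well understood. Ricciardi and Tarantello \cite{RT} showed that nonzero one-dimensional solutions exist exactly when $\rho>4\pi^2\epsilon$. Cabr\'e, Lucia and Sanch\'on \cite{CLS} proved that there are no two-dimensional solutions below an explicit value of $\rho$. Lin and Lucia \cite{LL} proved that global minimizers are one-dimensional for $\rho\le 8\pi$. Gui and Moradifam then used their Sphere Covering Inequality to treat all solutions.

\medskip\noindent
{\bf Theorem A.} (Theorem 1.1 in \cite{GM}) If $\rho\le8\pi$, then \eqref{MF} has no two-dimensional solution.
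\medskip

The resulting uniqueness theorem was extended to arbitrary lattices by Gu, Gui, Hu and Li \cite{GGHL}.

Much less is known for $\rho>8\pi$. Struwe and Tarantello \cite{ST} found two-dimensional mountain pass solutions on the square torus for $8\pi<\rho<4\pi^2$. Solutions close to blow-up have been constructed and shown to be locally unique (see \cite{BGHJY} and the references there). These results leave two basic questions open. Can a two-dimensional solution ever be stable? For which $\rho$ do two-dimensional solutions with a single peak exist? The proofs in \cite{LL,GM} rest on Bol's isoperimetric inequality and end with the conclusion that $\rho>8\pi$, so they do not address either question.

Our first result answers the first question for all $\rho$.

\begin{theorem}\label{thm1}
Let $\rho>0$ and $0<\epsilon\le1$. Then every stable solution of \eqref{MF} is one-dimensional. In particular, so is every local minimizer of $F_\rho$.
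\end{theorem}

For the second question we use the class of solutions studied in \cite{LL}.

\begin{definition}
A function on $T_\epsilon$ is Steiner symmetric if it is even in $x$ and in $y$, nonincreasing in $x$ for $0<x<\frac1{2\epsilon}$, and nonincreasing in $y$ for $0<y<\frac12$.
\end{definition}

Set $U_\rho=0$ for $\rho\le4\pi^2\epsilon$. For $\rho>4\pi^2\epsilon$, let $U_\rho$ be the unique nonzero Steiner symmetric solution that depends only on $x$. Let $-\kappa(\rho)^2$, with $\kappa(\rho)>0$, be the lowest eigenvalue of
\[-\frac{d^2}{dx^2}-\frac{\rho\, e^{U_\rho}}{\int_{T_\epsilon}e^{U_\rho}}\]
on functions of period $1/\epsilon$. We shall see that there is exactly one number $\rho_*=\rho_*(\epsilon)$ with $\kappa(\rho_*)=2\pi$.

\begin{theorem}\label{thm2}
One has $\rho_*(1)=4\pi^2$, and $8\pi<\rho_*(\epsilon)<4\pi^2$ for $0<\epsilon<1$. Moreover, the following hold for every $\rho>0$ and $0<\epsilon\le1$.
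\begin{itemize}
\item[(a)] Equation \eqref{MF} has a stable solution if and only if $\rho\le\rho_*$. In that case the stable solutions are the translates of $U_\rho$.
\item[(b)] It has a two-dimensional solution of Morse index one if and only if $8\pi<\rho<\rho_*$.
\item[(c)] It has a two-dimensional Steiner symmetric solution if and only if $8\pi<\rho<\rho_*$.
\end{itemize}
\end{theorem}

Thus the interval of Struwe and Tarantello is optimal for these classes of solutions, and Theorem \ref{thm2} identifies its counterpart on every rectangular torus. We also obtain a statement about arbitrary solutions.

\begin{corollary}\label{cor}
If $\rho>\rho_*(\epsilon)$, and in particular if $\rho>4\pi^2$, then every solution of \eqref{MF} has Morse index at least two.
\end{corollary}

The proof of Theorem \ref{thm1}, in Section 2, uses no isoperimetric inequality. It is based on the quadratic differential $u_{zz}-\frac12u_z^2$. This is the classical Schwarzian of the conformal factor, which also plays a central role in the recent uniqueness theorem of Chen, Gui, Moradifam and Zhang on the sphere \cite{CGMZ}. We show that the differentials of two distinct stable solutions cannot have the same weighted mean. We then show that a two-dimensional stable solution and one of its translates would violate this.

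In Section 3 we show that Steiner symmetric solutions have nonnegative Fourier coefficients, so that Ginibre's correlation inequality \cite{Gi} can serve as a comparison principle. Theorem \ref{thm2} is proved in Section 4. Section 5 treats the Neumann problem on a rectangle.

\section{Proof of the symmetry of stable solutions}

From now on we write $T=T_\epsilon$, and integrals are over $T$ unless stated otherwise. Put
\[a=\frac1{2\epsilon},\quad b=\frac12,\quad k_1=\frac\pi a\le k_2=\frac\pi b,\quad c=\frac\rho{|T|},\quad R=(0,a)\times(0,b).\]
Note that $c>k_1^2$ means $\rho>4\pi^2\epsilon$. Let $\calH_e$ be the subspace of $\calH$ consisting of functions that are even in both variables.

To a solution $u$ we associate $v=u+\ln\rho-\ln\int e^u$, which is smooth and satisfies
\begin{equation}\label{eqv}
\Delta v+e^v=c,\qquad \int e^v=\rho.
\end{equation}
We use the same terminology for $v$ as for $u$. Set
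\[L=-\Delta-e^v,\qquad B(\phi)=\int\big(|\nabla\phi|^2-e^v|\phi|^2\big),\qquad \langle\phi\rangle=\frac1\rho\int e^v\phi.\]
Then
\[F_\rho''(u)[\phi,\phi]=B(\phi-\langle\phi\rangle)=B(\phi)+\rho\langle\phi\rangle^2.\]
Hence the Morse index is one less than the number of negative eigenvalues of $L$. Stability means that $B(\phi)\ge0$ whenever $\langle\phi\rangle=0$.

Let $C_t$ denote the cylinder $\{t<x<t+a\}\subset T$. If $v$ is Steiner symmetric, then $-v_x$ is a nonnegative solution of $L\phi=0$ in $C_0$ that vanishes on $\partial C_0$. So either $v_x\equiv0$, or
\begin{equation}\label{ground}
v_x<0 \text{ in } C_0,\quad\text{and}\quad B\ge0 \text{ on } H^1_0(C_0) \text{ with equality only on }\R v_x.
\end{equation}
The same holds in the variable $y$.

Our first lemma adapts to the torus an argument of Pacella and Weth \cite{PW} for convex nonlinearities.

\begin{lemma}\label{steiner}
Every solution of Morse index at most one has a Steiner symmetric translate.
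\end{lemma}
{\bf Proof.} It is enough to treat the variable $x$, since the argument for $y$ is the same. Let $\lambda(t)$ be the first Dirichlet eigenvalue of $L$ in $C_t$. Let $g_t$ be the positive $L^2$-normalized eigenfunction, extended by zero. Let $\varphi_1>0$ and $\varphi_2$ be the first two eigenfunctions of $L$ on $T$. The nonzero function
\[\psi_t=\Big(\int g_{t+a}\varphi_1\Big)g_t-\Big(\int g_t\varphi_1\Big)g_{t+a}\]
is orthogonal to $\varphi_1$, depends continuously on $t$, and satisfies $\psi_{t+a}=-\psi_t$. So for some $t$ it is also orthogonal to $\varphi_2$. As $L$ has at most two negative eigenvalues, $B(\psi_t)\ge0$ for this $t$. It follows that $\lambda(t_0)\ge0$ for $t_0=t$ or $t_0=t+a$.

Define $w_t(x,y)=v(x,y)-v(2t-x,y)$. This function vanishes on $\partial C_t$, and
\[Lw_t=e^v(1-e^{-w_t}-w_t)<0\quad\text{wherever } w_t\neq0.\]
Testing with the positive part of $w_{t_0}$ in $C_{t_0}$ gives $w_{t_0}\le0$ there. We also have
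\[-\Delta w_t=p_tw_t,\qquad p_t=\int_0^1e^{v-sw_t}\,ds.\]
By the strong maximum principle, either $w_{t_0}\equiv0$ or $w_{t_0}<0$ in $C_{t_0}$.

We claim that $w_{t_1}\equiv0$ and $\lambda(t_1)\ge0$ for some $t_1$. In the first case take $t_1=t_0$. In the second case the set $J=\{t: w_t<0 \text{ in } C_t\}$ is nonempty, and $t_0+a\notin J$. For $t\in J$ the first Dirichlet eigenvalue of $-\Delta-p_t$ in $C_t$ is zero. The second is therefore positive for all nearby $t'$, so $w_{t'}$ is a first eigenfunction and has one sign. Hence $J$ is open. At a boundary point $t_1$ of $J$ the strong maximum principle gives $w_{t_1}\equiv0$. Then $p_{t_1}=e^v$, and $\lambda(t_1)=0$ by continuity. This proves the claim.

Now $v$ is even about $x=t_1$ and $x=t_1+a$, so $v_x\in H^1_0(C_{t_1})$. Since $Lv_x=0$ and $\lambda(t_1)\ge0$, the function $v_x$ does not change sign in $C_{t_1}$. It remains to translate by $t_1$ or $t_1+a$. \hfill$\Box$

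\medskip
Let $z=x+iy$. For a solution $v$ of \eqref{eqv} and a smooth complex-valued function $\phi$ on $T$, define
\[Q_v=v_{zz}-\frac12v_z^2,\qquad D_v\phi=\phi_{zz}-v_z\phi_z,\qquad \|\phi\|_v^2=\int e^{-v}|\phi|^2.\]
Since $4v_{z\bar z}=c-e^v$, we have
\begin{equation}\label{Qbar}
(Q_v)_{\bar z}=-\frac c4\,v_z.
\end{equation}
The right-hand side is linear in $v$, and this will be essential.

\begin{lemma}\label{twoineq}
Let $v$ be a stable solution, and let $\phi,Y$ be smooth complex-valued functions on $T$. Then
\begin{equation}\label{I}
\|D_v\phi\|_v^2-\frac c4\|\phi_z\|_v^2\ \ge\ \frac1{16}\big\|\Delta\phi+e^v(\phi-\langle\phi\rangle)\big\|_v^2,
\end{equation}
and
\begin{equation}\label{II}
\|Y_{\bar z}\|_v^2\ge\frac c4\|Y\|_v^2\qquad\text{provided }\int e^{-v}Y=0.
\end{equation}
\end{lemma}
{\bf Proof.} In $L^2(e^{-v})$ the adjoint of $\partial_{\bar z}$ is $-(\partial_z-v_z)$, and $[\partial_{\bar z},\partial_z-v_z]=-v_{z\bar z}$. This gives the Bochner identity
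\[\|D_v\phi\|_v^2=\|\phi_{z\bar z}\|_v^2+\int e^{-v}v_{z\bar z}|\phi_z|^2.\]
Using $4v_{z\bar z}=c-e^v$ and $4\int|\phi_z|^2=\int|\nabla\phi|^2$, we get
\begin{align*}
16\Big(\|D_v\phi\|_v^2-\frac c4\|\phi_z\|_v^2\Big)&=\|\Delta\phi\|_v^2-\int|\nabla\phi|^2\\
&=\big\|\Delta\phi+e^v(\phi-\langle\phi\rangle)\big\|_v^2+B(\phi-\langle\phi\rangle).
\end{align*}
The last term is nonnegative by stability, applied to the real and imaginary parts. This proves \eqref{I}.

On $T$, the equation $X_z=f$ is solvable whenever $\int f=0$. So if $\int e^{-v}Y=0$, we can solve $X_z=e^{-v}Y$, add a constant to $X$ so that $\int e^vX=0$, and then solve $\phi_z=e^vX$. This gives $D_v\phi=Y$. By \eqref{I},
\[\|Y\|_v^2=\int X_z\overline Y=-\int e^{-v}\phi_z\overline{Y_{\bar z}}\le\|\phi_z\|_v\|Y_{\bar z}\|_v\le\frac2{\sqrt c}\|Y\|_v\|Y_{\bar z}\|_v,\]
which is \eqref{II}. \hfill$\Box$

\medskip
The next proposition is the main step. It plays \eqref{I} for one solution against \eqref{II} for another.

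\begin{proposition}\label{key}
If $v_1\neq v_2$ are stable solutions of \eqref{eqv} with the same $c$, then
\[\int e^{-v_2}(Q_{v_1}-Q_{v_2})\neq0.\]
\end{proposition}
{\bf Proof.} Put $w=v_1-v_2$, $Y=Q_{v_1}-Q_{v_2}$ and $\phi=e^{w/2}$. Then
\[\phi_z=\frac12\phi w_z,\qquad D_{v_1}\phi=\frac12\phi\Big(w_{zz}-\frac12w_z(v_1+v_2)_z\Big)=\frac12\phi Y,\qquad Y_{\bar z}=-\frac c4w_z.\]
Since $e^{-v_1}\phi^2=e^{-v_2}$, it follows that
\begin{align}
\|D_{v_1}\phi\|_{v_1}^2-\frac c4\|\phi_z\|_{v_1}^2&=\frac14\Big(\|Y\|_{v_2}^2-\frac c4\|w_z\|_{v_2}^2\Big)\nonumber\\
&=-\frac1c\Big(\|Y_{\bar z}\|_{v_2}^2-\frac c4\|Y\|_{v_2}^2\Big).\label{twosol}
\end{align}
Suppose that $\int e^{-v_2}Y=0$. By \eqref{II} the right-hand side of \eqref{twosol} is nonpositive. Then \eqref{I} forces
\[\Delta\phi=e^{v_1}(\mu-\phi)\]
for a constant $\mu$. On the other hand, the equations for $v_1$ and $v_2$ give
\[\Delta\phi=\frac{|\nabla\phi|^2}\phi+\frac12e^{v_1}(\phi^{-1}-\phi).\]
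Therefore
\[4e^{-v_1}\phi_z\phi_{\bar z}=\mu\phi-\frac12\phi^2-\frac12.\]
Apply $\partial_z$ to this identity. The left side gives $4e^{-v_1}\phi_{\bar z}D_{v_1}\phi+(\mu-\phi)\phi_z$, and the right side gives $(\mu-\phi)\phi_z$. Hence $w_{\bar z}Y=0$.

On the open set $\{\nabla w\ne0\}$ we thus have $Y=0$, and so $w_z=-\frac4cY_{\bar z}=0$. This set must be empty, and $w$ is constant. As $\int e^{v_1}=\int e^{v_2}$, we get $v_1=v_2$, contrary to the hypothesis. \hfill$\Box$

\begin{lemma}\label{Qmono}
Let $v$ be a two-dimensional Steiner symmetric solution, and let $q=\operatorname{Re}Q_v$. Then $q_y<0$ for $0<y<b$, and $q_x>0$ for $0<x<a$.
\end{lemma}
{\bf Proof.} By \eqref{Qbar}, $\Delta q=\frac c4(v_{yy}-v_{xx})$. Moreover $-\Delta v_y=f$, where $f=e^vv_y$ is odd in $y$ and negative for $0<y<b$. Both $f$ and $q_y$ contain only Fourier modes $e^{i(\xi x+\eta y)}$ with $\eta\neq0$. On such a mode, $q_y$ is obtained from $f$ by multiplication with
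\[\frac c4\,\frac{\eta^2-\xi^2}{(\eta^2+\xi^2)^2}=\frac c8\int_\R|s|e^{-|s||\eta|}e^{-i\xi s}\,ds.\]
Let $P_s=e^{-s|\partial_y|}$ be the Poisson semigroup on the circle $\R/2b\Z$. Then
\[q_y(x,\cdot)=\frac c8\int_\R|s|\,P_{|s|}f(x-s,\cdot)\,ds.\]
By the maximum principle in a half-strip, $P_s$ preserves the class of odd functions that are negative on $(0,b)$. This proves the first claim. The second follows because exchanging $x$ and $y$ changes the sign of
\[q=\frac14(v_{xx}-v_{yy})-\frac18(v_x^2-v_y^2).\]
\hfill$\Box$

\begin{proposition}\label{unstable}
If $u$ is a two-dimensional Steiner symmetric solution, then $F_\rho''(u)[\phi,\phi]<0$ for some $\phi\in\calH_e$.
\end{proposition}
{\bf Proof.} Suppose not. The four parity classes in $(x,y)$ are orthogonal for $F_\rho''(u)$. By \eqref{ground}, this form is nonnegative on functions that are odd in $x$ or odd in $y$. Hence $v$ is stable, and so are all its translates. The origin is the only maximum point of $v$, so $v(\cdot+h)\neq v$ for $h\in T\setminus\{0\}$. Proposition \ref{key} gives
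\begin{equation}\label{Theta}
\Theta(h):=\int e^{-v}\big(Q_v(\cdot+h)-Q_v\big)\neq0\qquad\text{for all } h\in T\setminus\{0\}.
\end{equation}

Let $h$ run along the two sides of $R$ from $(0,b)$ through $(a,b)$ to $(a,0)$. On the first side, $v$ and $v(\cdot+h)$ are both even in $y$. On the second side they are both even in $x$. The function $\operatorname{Im}Q_v=-\frac12v_{xy}+\frac14v_xv_y$ and its translate by $h$ are then odd in the same variable. Hence $\Theta$ is real along this path.

At the first endpoint,
\[\Theta(0,b)=\frac12\int\big(e^{-v(x,y)}-e^{-v(x,y+b)}\big)\big(q(x,y+b)-q(x,y)\big)>0,\]
because $e^{-v}$ is strictly increasing in $|y|\in[0,b]$ and $q$ is strictly decreasing by Lemma \ref{Qmono}. Both functions are strictly increasing in $|x|\in[0,a]$, so the same computation gives $\Theta(a,0)<0$. Thus $\Theta$ vanishes somewhere on the path, which contradicts \eqref{Theta}. \hfill$\Box$

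\medskip\noindent
{\bf Proof of Theorem \ref{thm1}.} By Lemma \ref{steiner}, a stable solution has a Steiner symmetric translate. By Proposition \ref{unstable}, this translate is one-dimensional. \hfill$\Box$

\section{Fourier coefficients and one-dimensional solutions}

Write $\theta=(k_1x,k_2y)$. A function that is even in both variables has an expansion
\[\phi=\sum_{m\in\Z^2}\hat\phi(m)\cos m\cdot\theta,\qquad \hat\phi(m)=\frac1{|T|}\int\phi\cos m\cdot\theta.\]
For $\phi,\psi\in\calH_e$ we write $\phi\preceq\psi$ if $\hat\phi(m)\le\hat\psi(m)$ for all $m$. We also set $\lambda_m=k_1^2m_1^2+k_2^2m_2^2$.

\begin{lemma}\label{posdef}
Every Steiner symmetric solution satisfies $u\succeq0$. If it is two-dimensional, then $\hat u(m)>0$ for all $m\neq0$.
\end{lemma}
{\bf Proof.} We differentiate with respect to $s=\cos k_1x$ and $t=\cos k_2y$. The operators
\[\partial_s=-\frac1{k_1\sin k_1x}\,\partial_x,\qquad\partial_t=-\frac1{k_2\sin k_2y}\,\partial_y\]
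preserve the class of smooth functions on $T$ that are even in both variables. We show by induction on $j+l\ge1$ that $v_{jl}:=\partial_s^j\partial_t^lv\ge0$. For $j+l=1$ this is Steiner symmetry.

Let $j+l\ge2$. In the new variables $\partial_x^2=k_1^2((1-s^2)\partial_s^2-s\partial_s)$, and so
\[\partial_s^j\partial_x^2=k_1^2\big((1-s^2)\partial_s^2-(2j+1)s\partial_s-j^2\big)\partial_s^j.\]
Equivalently,
\[\sin^j(k_1x)\,\partial_s^j(\partial_x^2\phi)=\Big(\partial_x^2-\frac{j(j-1)k_1^2}{\sin^2k_1x}\Big)\big(\sin^j(k_1x)\,\partial_s^j\phi\big),\]
and likewise in $y$. Furthermore $\partial_s^j\partial_t^le^v=e^v(v_{jl}+P)$, where $P$ is a polynomial with nonnegative coefficients in the $v_{j'l'}$ with $1\le j'+l'<j+l$. By induction $P\ge0$. Therefore $w=\sin^j(k_1x)\sin^l(k_2y)\,v_{jl}$ satisfies
\[Lw+Hw\ge0\ \text{ in } R,\qquad H=\frac{j(j-1)k_1^2}{\sin^2k_1x}+\frac{l(l-1)k_2^2}{\sin^2k_2y}\ge0.\]
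The function $Hw$ is bounded. On each side of $R$, either $w$ or its normal derivative vanishes. Testing with $w^-=\max(-w,0)$ gives
\[\int_R\big(|\nabla w^-|^2-e^v(w^-)^2\big)+\int_RH(w^-)^2\le0.\]

We may assume that $j\ge1$, by exchanging the roles of $x$ and $y$. We may also assume that $v_x\not\equiv0$, since otherwise $w=0$. The even extension of $w^-$ in $y$ lies in $H^1_0(C_0)$. By \eqref{ground}, $w^-$ is a multiple of $v_x$ and $Hw^-=0$. If $j\ge2$, then $H>0$. If $j=1$, then $l\ge1$, so $w^-$ vanishes on $y=0$, where $v_x\ne0$. In both cases $w^-=0$, and the induction is complete.

Jacobi's formula
\[\int_0^\pi g(\cos\alpha)\cos j\alpha\,d\alpha=\frac1{(2j-1)!!}\int_0^\pi g^{(j)}(\cos\alpha)\sin^{2j}\alpha\,d\alpha,\]
applied in each variable, now gives $u\succeq0$. If $u$ is two-dimensional, it also gives $\hat u(\pm1,0)>0$ and $\hat u(0,\pm1)>0$. For $m\neq0$, equation \eqref{MF} shows that $\hat u(m)$ is a positive multiple of $\widehat{e^u}(m)$. The latter is positive, as one sees by expanding the exponential. \hfill$\Box$

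\medskip
For $u\in\calH$, let $\calG_\rho(u)\in\calH$ be the solution of
\[-\Delta\calG_\rho(u)=\rho\Big(\frac{e^u}{\int e^u}-\frac1{|T|}\Big).\]
Then $\nabla F_\rho(u)=u-\calG_\rho(u)$ and $F_\rho''(u)=I-\calG_\rho'(u)$. The operator $\calG_\rho'(u)$ is compact, self-adjoint and nonnegative. We shall also use the Banach space
\[\mathcal X=\Big\{\phi\in\calH_e:\ \sup_m|m|^3|\hat\phi(m)|<\infty\Big\}.\]
The convolution of $(1+|m|)^{-3}$ with itself on $\Z^2$ is $O((1+|m|)^{-3})$, so $\mathcal X\oplus\R$ is a Banach algebra. Hence $\calG_\rho$ is a smooth map of $\mathcal X$ into itself. For $u,\phi\in\mathcal X$, the Fourier coefficients of $\calG_\rho'(u)\phi$ are $O(|m|^{-5})$.

Let $M_u(m,n)$ be the covariance of $\cos m\cdot\theta$ and $\cos n\cdot\theta$ for the probability density $e^u/\int e^u$. For $u,\phi\in\mathcal X$ and $m\neq0$,
\begin{align}
\widehat{\calG_\rho'(u)\phi}(m)&=\frac c{\lambda_m}\sum_nM_u(m,n)\hat\phi(n),\label{Gprime}\\
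F_\rho''(u)[\phi,\phi]&=\|\phi\|^2-\rho\sum_{m,n}M_u(m,n)\hat\phi(m)\hat\phi(n).\label{Fsecond}
\end{align}
The next lemma is Ginibre's inequality \cite{Gi}. We recall his proof because we need the strict form.

\begin{lemma}\label{ginibre}
If $u\in\mathcal X$ and $u\succeq0$, then $M_u(m,n)\ge0$. If moreover $\hat u(m)>0$ for all $m\ne0$, then $M_u(m,n)>0$ for all $m,n\ne0$.
\end{lemma}
{\bf Proof.} Up to a positive factor, $M_u(m,n)$ equals
\[\iint(\cos m\cdot\theta-\cos m\cdot\theta')(\cos n\cdot\theta-\cos n\cdot\theta')\,e^{u(\theta)+u(\theta')}\,d\theta\,d\theta'.\]
The map $(\alpha,\beta)\mapsto(\theta,\theta')=(\alpha+\beta,\alpha-\beta)$ preserves Haar measure, and
\[u(\theta)+u(\theta')=2\sum_p\hat u(p)\cos p\cdot\alpha\,\cos p\cdot\beta.\]
After expanding the exponential, the integral becomes
\[4\sum_{N\ge0}\frac{2^N}{N!}\sum_{p_1,\dots,p_N}\hat u(p_1)\cdots\hat u(p_N)\Big(\int\sin m\cdot\alpha\,\sin n\cdot\alpha\prod_{i=1}^N\cos p_i\cdot\alpha\;d\alpha\Big)^2.\]
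All terms are nonnegative. For the strict inequality, use the term $N=0$ if $m+n=0$, and the term $N=1$, $p_1=m+n$ otherwise. \hfill$\Box$

\medskip
For $\phi\in\calH_e$, let $\phi^*$ be the function with coefficients $|\hat\phi(m)|$. Lemma \ref{ginibre}, together with \eqref{Gprime}, \eqref{Fsecond} and $\calG_\rho(0)=0$, has two consequences for $u,u_1,u_2\in\mathcal X$:
\begin{align}
0\preceq u_1\preceq u_2\quad&\Longrightarrow\quad0\preceq\calG_\rho(u_1)\preceq\calG_\rho(u_2),\label{order}\\
u\succeq0\quad&\Longrightarrow\quad F_\rho''(u)[\phi^*,\phi^*]\le F_\rho''(u)[\phi,\phi]\ \text{ for all }\phi\in\calH_e.\label{star}
\end{align}

We turn to one-dimensional solutions. Part (i) of the next lemma is known (see \cite{RT,Sch}). We include its proof because it follows quickly from part (ii).

\begin{lemma}\label{oneD}
\begin{itemize}
\item[(i)] A nonzero Steiner symmetric solution depending only on $x$ exists if and only if $c>k_1^2$. It is unique, depends smoothly on $\rho$, and tends to $0$ as $c\downarrow k_1^2$. The same holds for $y$, with $k_2$ in place of $k_1$.
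\item[(ii)] For $c\neq k_1^2$, the form $F_\rho''(U_\rho)$ is positive definite on even functions of $x$.
\item[(iii)] The function $\kappa$ is continuous and strictly increasing, and $\kappa^2\ge c$.
\item[(iv)] If $c>k_1^2$, then $2\kappa<ca<\pi\kappa$.
\end{itemize}
\end{lemma}
{\bf Proof.} We start with (ii), which is clear for $c<k_1^2$. Let $v(x)$ be any nonconstant Steiner symmetric solution. Let $\mu$ be the first positive Neumann eigenvalue of $-\phi''=\mu e^v\phi$ on $(0,a)$. We must show that $\mu>1$.

The eigenfunction changes sign exactly once, so we may assume that $p=\phi'$ is positive on $(0,a)$. It vanishes at both ends and satisfies $-(e^{-v}p')'=\mu p$. The function $p_0=-(e^v+2c)v'$ is also positive and vanishes at both ends. Using $v''=c-e^v$, one finds
\[-(e^{-v}p_0')'-p_0=-2v'e^{-v}(e^v-c)^2.\]
Multiplying by $p$ and integrating gives $(\mu-1)\int_0^app_0>0$, as required.

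\smallskip
(i) The function $W(s)=v(s/\sqrt c)-\ln c$ solves
\begin{equation}\label{toda}
W''+e^W=1,\qquad W(0)=h>0,\qquad W'(0)=0.
\end{equation}
All solutions of \eqref{toda} are periodic. Let $\ell(h)$ be the first positive zero of $W'$. The solutions we seek correspond to the roots of $\ell(h)=a\sqrt c$.

If $\ell'(h)=0$, then $\partial_hW$ is a Neumann eigenfunction on $(0,\ell)$ with eigenvalue $1$, which we have just excluded. Linearization gives $\ell(0+)=\pi$, and $W''\le1$ gives $h\le W(0)-W(\ell)\le\ell^2/2$. Hence $\ell$ is a diffeomorphism of $(0,\infty)$ onto $(\pi,\infty)$.

\smallskip
(iii) Continuity follows from (i), and a constant test function gives $\kappa^2\ge c$. For $c>k_1^2$, let $A$ be the restriction of $\calG_\rho'(U_\rho)$ to even functions of $x$. By (ii), $\|A\|<1$. Differentiating $U_\rho=\calG_\rho(U_\rho)$ and using Lemmas \ref{posdef} and \ref{ginibre}, we obtain
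\[\partial_\rho U_\rho=\frac1\rho\sum_{j\ge0}A^jU_\rho\succeq0.\]
The Fourier coefficients of the corresponding $e^v$ are $c$ for $m=0$ and $\lambda_m\hat U_\rho(m)$ for $m\neq0$. They are therefore nonnegative and nondecreasing in $\rho\in(0,\infty)$. It follows that
\[\kappa^2=\max_{\phi=\phi(x)}\frac{\int(e^v\phi^2-\phi'^2)}{\int\phi^2}\]
is attained at a function with nonnegative Fourier coefficients. Using this function at $\rho'>\rho$ gives $\kappa(\rho')^2-\kappa(\rho)^2\ge(\rho'-\rho)/|T|$.

\smallskip
(iv) The ratio $ca/\kappa$ is invariant under the scaling that leads to \eqref{toda}. So we may take $c=1$, $v=W$ and $a=\ell>\pi$. Let $E>0$ be the constant value of $\frac12W'^2+e^W-1-W$. The positive function $\psi=e^{W/2}$ satisfies
\[\psi''+e^W\psi=\frac12(2+E+W)\psi.\]
Use $\psi$ as a test function, noting that $\int_0^\ell We^W\ge\int_0^\ell(e^W-1)=0$. Next, multiply the same identity by the positive ground state and integrate. These two steps give
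\begin{equation}\label{kappabounds}
1+\frac E2\le\kappa^2\le\frac12(2+E+h)=\frac12(1+e^h).
\end{equation}

We first show that $\ell>2\kappa$. Put $N(s)=\int_0^se^W=s-W'(s)$. Then $(e^W)'=se^W-NN'$, and integration yields
\[\frac{\ell^2}2=e^h-e^{W(\ell)}+\int_0^\ell se^W\,ds.\]
The function $n=-W'$ is positive on $(0,\ell)$, vanishes at both ends, and satisfies $-n''=e^Wn$. Its Green representation at a maximum point gives
\[\int_0^\ell\frac{s(\ell-s)}\ell\,e^W\,ds\ge1.\]
Hence $\int_0^\ell se^W\ge1+\frac{\ell^2}3e^{W(\ell)}>1+e^{W(\ell)}$. Thus $\ell^2/2>1+e^h\ge2\kappa^2$ by \eqref{kappabounds}.

To show that $\ell<\pi\kappa$, introduce the variable $\zeta=\operatorname{sign}(W)\sqrt{2(e^W-1-W)}$ and the smooth function $g(\zeta)=dW/d\zeta=\zeta/(e^W-1)$. Then
\[\ell=\int_{-\pi/2}^{\pi/2}g(\sqrt{2E}\sin\alpha)\,d\alpha,\qquad\zeta g'=g(1-g^2-\zeta g),\]
and $g=1-\zeta/3+\zeta^2/12+O(\zeta^3)$. Let $r=\sqrt{1+\zeta^2/2}$ and $G=r-\zeta/3$. Then $G>g$ for small $\zeta\ne0$, and
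\[\zeta G'-G(1-G^2-\zeta G)=\zeta^2\Big(\frac1{2r}+\frac r6+\frac{2\zeta}{27}\Big)>0\qquad\text{for }\zeta\neq0.\]
At a first zero of $G-g$ on either side of the origin we would have $\zeta(G-g)'>0$, which is impossible. So $g<G$ for all $\zeta\ne0$. By Jensen's inequality and \eqref{kappabounds},
\[\ell<\int_{-\pi/2}^{\pi/2}\sqrt{1+E\sin^2\alpha}\,d\alpha\le\pi\sqrt{1+E/2}\le\pi\kappa.\]
\hfill$\Box$

\medskip
Since $\kappa(4\pi^2\epsilon)=k_1\le k_2=2\pi$, part (iii) shows that $\rho_*$ is well defined. It also shows that $\rho_*\ge4\pi^2\epsilon$, with equality exactly when $\epsilon=1$. At $\rho=\rho_*$ we have $\rho_*=4abc=4\pi ca/\kappa$. So part (iv) gives
\begin{equation}\label{rhostar}
\rho_*(1)=4\pi^2,\qquad 8\pi<\rho_*(\epsilon)<4\pi^2\quad\text{for }\epsilon<1.
\end{equation}

\begin{lemma}\label{oneDindex}
Let $u$ be a one-dimensional Steiner symmetric solution.
\begin{itemize}
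\item[(i)] If $u=U_\rho$ and $\rho\le\rho_*$, then $u$ is stable. If in addition $\rho<\rho_*$ and $c\ne k_1^2$, the kernel of $F_\rho''(u)$ is $\R\,\partial_xU_\rho$.
\item[(ii)] In all other cases, $u$ has Morse index at least two, and $F_\rho''(u)$ takes a negative value on $\calH_e$.
\end{itemize}
\end{lemma}
{\bf Proof.} Let $u=U_\rho$. The form $F_\rho''(u)$ splits into its restrictions to functions of $x$ and to functions with zero mean in $y$. On functions of $x$ it is nonnegative, with kernel $\R\,\partial_xU_\rho$ if $c\neq k_1^2$. This is clear for $c\le k_1^2$, and it follows from Lemma \ref{oneD}(ii) and \eqref{ground} for $c>k_1^2$.

On functions with zero mean in $y$ the form equals $B$, and its lowest eigenvalue is $k_2^2-\kappa^2$. The eigenfunctions are $\phi_0(x)\cos k_2y$ and $\phi_0(x)\sin k_2y$, where $\phi_0$ is the even ground state defining $\kappa$. This settles the case $u=U_\rho$.

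If $u\neq U_\rho$, then $u$ is independent of $x$, and $c>k_1^2$ by Lemma \ref{oneD}(i). Since $e^v$ has mean $c$, the form is negative definite on the span of $\cos k_1x$ and $\sin k_1x$. \hfill$\Box$

\section{Proof of the existence and non-existence results}

We begin with solutions that are only known to be stable under even perturbations. The monotonicity argument in the next proof is due to Gurtin and Matano \cite{GuM}.

\begin{lemma}\label{evenstable}
Let $u\in\calH_e$ be a solution with $F_\rho''(u)\ge0$ on $\calH_e$. Then $\rho\le\rho_*$, and $u$ is $U_\rho(x)$ or $U_\rho(x-a)$.
\end{lemma}
{\bf Proof.} Suppose that $v_x$ changes sign in $R$. Choose $\alpha,\beta>0$ so that $\phi=\alpha v_x^+-\beta v_x^-$ satisfies $\int_Re^v\phi=0$, and extend $\phi$ evenly to $T$. We have $Lv_x=0$, with $v_x=0$ on the vertical sides of $R$ and $v_{xy}=0$ on the horizontal sides. Hence $B(\phi)=0$.

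Thus $\phi$ minimizes $B$ among functions that are even in both variables and satisfy $\langle\phi\rangle=0$. It follows that $L\phi$ is a multiple of $e^v$, and integration shows that the multiple is zero. So $\phi$ is a smooth solution of $L\phi=0$ with $\phi=\phi_x=0$ on $x=0$. By unique continuation $\phi\equiv0$, which is false.

Therefore $v_x$ has one sign in $R$, and likewise $v_y$. After a translation by a half period, $u$ is Steiner symmetric. The conclusion now follows from Proposition \ref{unstable} and Lemma \ref{oneDindex}. \hfill$\Box$

\medskip
The next proof uses a principle familiar from monotone dynamical systems \cite{DH}: an invariant order interval contains a stable equilibrium.

\begin{proposition}\label{nonexist}
If \eqref{MF} has a two-dimensional Steiner symmetric solution $u$, then $\rho<\rho_*$.
\end{proposition}
{\bf Proof.} \emph{Step 1: a strict supersolution.} Let $A=\calG_\rho'(u)$, acting on $\calH_e$. By Proposition \ref{unstable}, its largest eigenvalue $r$ exceeds $1$. By Lemma \ref{posdef} and \eqref{star}, there is a corresponding eigenfunction $\phi\succeq0$, and it is smooth. By \eqref{Gprime} and the strict parts of Lemmas \ref{posdef} and \ref{ginibre}, $\hat\phi(m)>0$ for all $m\neq0$.

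Let $\omega\in\mathcal X$ have coefficients $|m|^{-3}$ for $m\neq0$, and put $\psi=\phi-\eta\omega$. Then
\[(A-I)\psi=(r-1)\phi+\eta(\omega-A\omega).\]
Since $\widehat{A\omega}(m)=O(|m|^{-5})$, all but finitely many coefficients of $\omega-A\omega$ are at least $\frac12\hat\omega(m)$. We can therefore fix $\eta>0$ so small that $(A-I)\psi\succeq\frac\eta2\omega$.

Let $\bar u=u-\delta\psi$ with $\delta>0$ small. Only finitely many coefficients of $\psi$ are positive, and $\hat u(m)>0$ for all $m\neq0$. Hence $\bar u\succeq0$. In the space $\mathcal X$ we have
\[\calG_\rho(\bar u)-\bar u=-\delta(A-I)\psi+O(\delta^2).\]
Fix $\delta$ so small that the right-hand side is $\preceq-\frac{\delta\eta}3\omega$. Since $\calG_{\rho'}=\frac{\rho'}\rho\calG_\rho$, there is $\rho'>\rho$ such that
\begin{equation}\label{super}
\calG_{\rho'}(\bar u)\preceq\bar u-\frac{\delta\eta}4\,\omega.
\end{equation}

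\emph{Step 2: a stable solution at $\rho'$.} The set $K=\{w\in\calH_e:0\preceq w\preceq\bar u\}$ is contained in $\mathcal X$. It is convex and compact in $\calH$. By \eqref{order} and \eqref{super}, $\calG_{\rho'}$ maps it into itself. Let $u_0$ minimize $F_{\rho'}$ on $K$. Differentiating along the segment from $u_0$ to $\calG_{\rho'}(u_0)$ gives
\[0\le F_{\rho'}'(u_0)\big[\calG_{\rho'}(u_0)-u_0\big]=-\|\calG_{\rho'}(u_0)-u_0\|^2.\]
So $u_0$ solves \eqref{MF} with parameter $\rho'$. Using \eqref{order} and \eqref{super} again, we get $u_0\preceq\bar u-\frac{\delta\eta}4\omega$.

Consequently, if $\chi\in\calH_e$ is a trigonometric polynomial, then $u_0+t\chi^*\in K$ for small $t>0$. By minimality and \eqref{star},
\[F_{\rho'}''(u_0)[\chi,\chi]\ge F_{\rho'}''(u_0)[\chi^*,\chi^*]\ge0.\]
By density $F_{\rho'}''(u_0)\ge0$ on $\calH_e$. Lemma \ref{evenstable} gives $\rho'\le\rho_*$, and hence $\rho<\rho_*$. \hfill$\Box$

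\medskip
For the existence part we need three known results.

\medskip\noindent
{\bf Theorem B.} (Li \cite{Li}) The solutions $u\in\calH$ of \eqref{MF} with $\rho$ in a compact subset of $(8\pi,16\pi)$ form a compact subset of $C^2(T)$.

\medskip\noindent
{\bf Theorem C.} (Brezis, Li and Shafrir \cite{BLS}) Let $-\Delta w=Ve^w$ in the unit disc, with $\Lambda^{-1}\le V\le\Lambda$ and $|\nabla V|\le\Lambda$. Then $w(0)+\inf w\le C(\Lambda)$.

\medskip\noindent
{\bf Theorem D.} (\cite{LS}; see also Chapter 10 of \cite{Gh}) Let $J$ be a $C^2$ functional on a Hilbert space. Assume that $J$ satisfies the Palais--Smale condition and has a Fredholm Hessian at each critical point. If the minimax value of $J$ over paths joining two points exceeds the values of $J$ at both points, then it is attained at a critical point of Morse index at most one.
\medskip

As in \cite{ST} we use a mountain pass, now starting from $U_\rho$. We modify the functional at infinity in order to keep track of the Morse index.

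\begin{proposition}\label{exist}
If $8\pi<\rho<\rho_*$, then \eqref{MF} has a two-dimensional Steiner symmetric solution of Morse index one.
\end{proposition}
{\bf Proof.} \emph{Step 1: an energy bound.} We claim that there is $C_0>0$ such that $F_\rho(u)\le C_0$ for every $\rho\in[4\pi,16\pi]$ and every solution $u$.

Let $\bar v$ be the mean of $v$. The Green function of $T$ is bounded below, so $\min v\ge\bar v-C$. Apply Theorem C to $v-\frac c4|z-z_0|^2$ on the universal cover, where $z_0$ is a maximum point of $v$. This gives $\max v+\bar v\le C$. Moreover
\[\|u\|^2=\int e^v(v-\bar v)\le\rho(\max v-\bar v),\qquad\ln\Big(\frac1{|T|}\int e^u\Big)=\ln c-\bar v.\]
Hence $F_\rho(u)\le\frac\rho2(\max v+\bar v)-\rho\ln c$, and the claim follows.

\smallskip
\emph{Step 2: the case $c\neq k_1^2$.} Let $\Gamma$ be the set of translates of $U_\rho$, which is a point or a circle. By Lemma \ref{oneDindex}(i), there is $\gamma>0$ such that
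\[F_\rho(u)\ge F_\rho(U_\rho)+\gamma\operatorname{dist}(u,\Gamma)^2\]
in a neighborhood of $\Gamma$. Since $\rho>8\pi$, there is also $u_1$ with $F_\rho(u_1)<F_\rho(U_\rho)$.

Fix $\rho_1\in(8\pi,\rho)$, and write $N(u)=\frac12\|u\|^2$. Recall that $\rho<4\pi^2<16\pi$. By Theorem B, we can choose $S$ so large that $N<S$ at $u_1$ and at every solution with parameter in $[\rho_1,\rho]$. We also require that
\begin{equation}\label{Slarge}
\frac\rho{4\pi}C_0-S\Big(\frac\rho{\rho_1}-1\Big)<F_\rho(U_\rho).
\end{equation}
Take a smooth convex function $g$ with $g(s)=s$ for $s\le S$ and $g'(s)=\rho/(4\pi)$ for $s\ge S+1$. Define
\[J(u)=g(N(u))-\rho\ln\Big(\frac1{|T|}\int e^u\Big).\]
Then $J\ge\frac\rho{4\pi}F_{4\pi}-C$, so $J$ is coercive. Its gradient is $g'(N(u))u-\calG_\rho(u)$, where $g'\ge1$ and $\calG_\rho$ is compact. So $J$ satisfies the Palais--Smale condition and has Fredholm Hessians. Also $J\ge F_\rho$, with equality at $U_\rho$ and $u_1$. Theorem D gives a critical point $u$ of $J$, of Morse index at most one, with $J(u)>F_\rho(U_\rho)$.

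Write $N=N(u)$. The function $u$ solves \eqref{MF} with parameter $\rho'=\rho/g'(N)\in[4\pi,\rho]$. Suppose that $N\ge S$. Then $\rho'<\rho_1$, that is, $g'(N)>\rho/\rho_1$. By convexity $g(N)\le S+(N-S)g'(N)$, and therefore
\[J(u)=g'(N)F_{\rho'}(u)+g(N)-Ng'(N)\le\frac\rho{4\pi}C_0-S\big(g'(N)-1\big).\]
By \eqref{Slarge} this is less than $F_\rho(U_\rho)$, a contradiction. So $N<S$, and $J=F_\rho$ near $u$.

Thus $u$ is a solution at $\rho$, it has Morse index at most one, and it is not a translate of $U_\rho$. By Lemma \ref{steiner} we may take it to be Steiner symmetric. It is two-dimensional by Lemma \ref{oneDindex}(ii), and its index is exactly one by Theorem \ref{thm1}.

\smallskip
\emph{Step 3: the case $c=k_1^2$.} Apply Step 2 to a sequence $\rho_n\to\rho$ with $\rho_n\neq\rho$. By Theorem B, a subsequence of the solutions converges in $C^2$ to a Steiner symmetric solution $u$ of index at most one. By \eqref{ground}, the first Dirichlet eigenvalue of $L$ in $\{0<y<b\}$ is zero along the sequence, and hence in the limit.

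If $u$ were one-dimensional, then $u=0$ by Lemma \ref{oneD}(i), and so $c=k_2^2$. But $c\le\kappa(\rho)^2<k_2^2$. Hence $u$ is two-dimensional, and its index is one by Theorem \ref{thm1}. \hfill$\Box$

\medskip\noindent
{\bf Proof of Theorem \ref{thm2}.} The bounds on $\rho_*$ are \eqref{rhostar}. Part (a) follows from Lemma \ref{steiner}, Theorem \ref{thm1} and Lemma \ref{oneDindex}.

Proposition \ref{exist} gives existence in (b) and (c). Conversely, a two-dimensional solution of index one has a Steiner symmetric translate, by Lemma \ref{steiner}. The existence of a two-dimensional Steiner symmetric solution implies $\rho>8\pi$ by Theorem A, and $\rho<\rho_*$ by Proposition \ref{nonexist}. \hfill$\Box$

\medskip\noindent
{\bf Proof of Corollary \ref{cor}.} Let $\rho>\rho_*$. A solution of index at most one would have a Steiner symmetric translate. This translate cannot be two-dimensional, by Proposition \ref{nonexist}. It cannot be one-dimensional either, by Lemma \ref{oneDindex}(ii). \hfill$\Box$

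\begin{remark}
Some restriction on the solutions is needed in parts (b) and (c) of Theorem \ref{thm2}. Indeed, if $u$ is a two-dimensional solution at $\rho$ and $j\ge2$ is an integer, then $u(jx,jy)$ is a two-dimensional solution at $j^2\rho>\rho_*$.
\end{remark}

\begin{remark}
We do not prove that the solution in Proposition \ref{exist} is unique, and we do not treat non-rectangular tori. Lemma \ref{twoineq} and Proposition \ref{key} hold on every flat torus with the same proofs, but our way of finding a zero of $\Theta$ uses reflections.
\end{remark}

\section{Mean field equations on rectangles}

Up to similarity, every rectangle has the form $R=(0,\frac1{2\epsilon})\times(0,\frac12)$ with $0<\epsilon\le1$. For $M>0$, the Neumann problem on $R$ reads
\begin{equation}\label{neumann}
\left\{\begin{array}{ll}
\displaystyle\Delta u+M\Big(\frac{e^u}{\int_Re^u}-\frac1{|R|}\Big)=0&\text{in } R,\\[3mm]
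\partial_\nu u=0&\text{on }\partial R,
\end{array}\right.
\end{equation}
with $u\in H^1(R)$ and $\int_Ru=0$. Through $n=Me^u/\int_Re^u$, its solutions correspond to the steady states of mass $M$ of the Keller--Segel model \cite{JL}
\[n_t=\Delta n-\nabla\cdot(n\nabla u),\qquad-\Delta u=n-\frac M{|R|},\]
with no-flux boundary conditions. We call a solution of \eqref{neumann} stable if
\[\int_R\big(|\nabla\phi|^2-n\phi^2\big)\ge0\qquad\text{for all }\phi\in H^1(R)\text{ with }\int_Rn\phi=0.\]

\begin{theorem}\label{thmN}
Let $M_*=\rho_*(\epsilon)/4$, so that $2\pi<M_*\le\pi^2$. If $M\le M_*$, the stable solutions of \eqref{neumann} are exactly $U_{4M}(x)$ and $U_{4M}(\frac1{2\epsilon}-x)$. If $M>M_*$, every solution is unstable. Moreover, a solution that is strictly monotone in both $x$ and $y$ exists if and only if $2\pi<M<M_*$.
\end{theorem}
{\bf Proof.} Even reflection identifies the solutions of \eqref{neumann} with the solutions of \eqref{MF} in $\calH_e$ for $\rho=4M$. Under this identification, stability means that $F_\rho''(u)\ge0$ on $\calH_e$. The statements on stable solutions therefore follow from Lemmas \ref{evenstable} and \ref{oneDindex}(i).

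Solutions that are strictly monotone in both variables correspond, after a translation by a half period, to two-dimensional Steiner symmetric solutions. So the last statement is Theorem \ref{thm2}(c). \hfill$\Box$

\end{document}
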